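\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Chessboard complexes folded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Vre\'cica and
\v{Z}ivaljevi\'c on equivariant maps from joins of chessboard
complexes, and with it of the optimal colored Tverberg theorem of
Blagojevi\'c, Matschke and Ziegler. Dividing a chessboard complex by
the permutations of its columns leaves a skeleton of a simplex, and
the classical trace proof of Dold's theorem for $\Z/r$ survives
division by any group whose order is not a multiple of $r$. The
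argument needs no pseudomanifolds, mapping degrees, general position
or equivariant cohomology.
\end{abstract}

\section{Introduction}

Chessboard complexes came into discrete geometry with the work of
\v{Z}ivaljevi\'c and Vre\'cica \cite{ZV92, VZ94} on the colored
Tverberg problem of B\'ar\'any and Larman \cite{BL}. Their method has
two ingredients. The configuration space, a join of chessboard
complexes, is highly connected. By Dold's theorem \cite{Dold}, a
highly connected space admits no equivariant map to a free complex of
small dimension.

\medskip
The optimal colored Tverberg theorem of Blagojevi\'c, Matschke and
Ziegler \cite{BMZ} does not fit this pattern, because it involves the
complexes $\Delta_{r,r-1}$, whose connectivity is too low. It was
first proved by equivariant obstruction theory. Vre\'cica and
\v{Z}ivaljevi\'c \cite{VZ11}, and independently the authors of
\cite{BMZ-2}, replaced the obstruction by a mapping degree. The main
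theorem of \cite{VZ11} is a general Borsuk--Ulam type statement, which
also yields colored Tverberg theorems of mixed type.

\medskip
We show that the older pattern works after all, once a second symmetry
is taken into account. Besides the group $\Z/r$, which shifts the rows
of the board, there is the group that permutes the columns, that is,
the points of one color. Folding $\Delta_{r,r-1}$ by this group
produces the boundary of a simplex, which has exactly the connectivity
that was missing. Dold's argument, applied to the folded space, shows
that an equivariant map can exist only if $r$ divides the order of the
folding group (Proposition~\ref{prop:fold}). For a join of such boards
this order is a power of $(r-1)!$, so a prime $r$ does not divide it.

This gives the theorem of \cite{VZ11} in a somewhat stronger form
(Theorems~\ref{thm:general} and \ref{thm:VZ}), and the theorem of
\cite{BMZ} for all admissible sizes of the color classes at once
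(Theorem~\ref{thm:BMZ}). The proof occupies
Sections~\ref{sec:trace}--\ref{sec:end} and relies only on the
textbook facts listed in Section~\ref{sec:chains}.

\section{Preliminaries}

\subsection{Chessboard complexes $\Delta_{r,c}$}

The vertices of $\Delta_{r,c}$ are the squares of a board
$[r]\times[c]$ with $r$ rows and $c$ columns. Its simplices are the
placements of rooks with at most one rook in each row and each column.
The group $\Z/r$ acts freely by shifting the rows cyclically, the
symmetric group $\Sym_c$ acts by permuting the columns, and the two
actions commute. On joins $\Z/r$ acts diagonally.

Following \cite{VZ11}, we write $[r]^{(c)}$ for the complex of all
subsets of $[r]$ with at most $c$ elements. It is the
$(c-1)$-skeleton of a simplex, so its reduced homology satisfies
\begin{equation}\label{eqn:skeleton}
\rH_i([r]^{(c)})=0 \quad\mbox{for } i<c-1 .
\end{equation}
The \emph{row projection} $\xi:\Delta_{r,c}\to[r]^{(c)}$ is the
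simplicial map $(i,j)\mapsto i$.

\subsection{Group actions and chains}\label{sec:chains}

All groups are finite. A \emph{$G$-complex} is a CW-complex on which
$G$ acts by permuting the cells, in such a way that an element mapping
a cell to itself fixes it pointwise. It is \emph{free} if only the
identity maps a cell to itself.

For example, let $r$ be a prime and let $U$ be a real representation
of $\Z/r$ which is fixed-point-free, meaning that $0$ is the only
fixed vector. Then $U$ is a sum of sign representations if $r=2$, and
of planes with a rotation of order $r$ otherwise. Hence the unit
sphere $S(U)$ is a finite free $\Z/r$-complex, namely a join of
two-point sets or of $r$-gons. One such representation is
$W_r=\{x\in\R^r\mid x_1+\dots+x_r=0\}$.

We denote by $C(Z)$ the \emph{augmented} cellular chain complex of $Z$
over the integers. Thus $C_{-1}(Z)\cong\Z$ is generated by the empty
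cell $\emptyset$, on which groups act trivially, and the homology of
$C(Z)$ is $\rH_*(Z)$. Three standard facts will be used.

\begin{enumerate}
\item[(A)] \emph{Cellular approximation} \cite[Section II.2]{tD}.
An equivariant map between free $G$-complexes is equivariantly
homotopic to a cellular one.

\item[(B)] \emph{Hopf trace formula} \cite[Section 2.C]{Ha}.
If $Y$ is a finite complex and $\varphi:C(Y)\to C(Y)$ is a chain map,
then
$$
\sum_{i\geq-1}(-1)^i\tr\big(\varphi\mid C_i(Y)\big)=
\sum_{i\geq-1}(-1)^i\tr\big(\varphi_*\mid\rH_i(Y;\mathbb{Q})\big).
$$
We denote this number by $\Lambda(\varphi)$.

\item[(C)] \emph{Homology of joins.}
Let $P$ and $Q$ be complexes, with $P$ finite. If $\rH_i(P)=0$ for
$i<a$ and $\rH_i(Q)=0$ for $i<b$, then $\rH_i(P*Q)=0$ for $i<a+b+1$.
This is the K\"unneth formula \cite[Section 3.B]{Ha}, since $C(P*Q)$
is $C(P)\otimes C(Q)$ with dimensions raised by one.
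\end{enumerate}

\subsection{From colorings to equivariant maps}

Let the vertices of a simplex $\sigma$ be partitioned into color
classes $A_1,\dots,A_m$. A face is \emph{rainbow} if no two of its
vertices have the same color. A \emph{rainbow Tverberg $r$-tuple} for
a continuous map $\phi:\sigma\to\R^d$ consists of $r$ pairwise
disjoint rainbow faces whose images have a common point. The following
reduction is standard \cite{ZV92, M, BMZ}.

\begin{prop}\label{prop:test}
If $\phi$ has no rainbow Tverberg $r$-tuple, then there is a
$\Z/r$-equivariant map
$$
\Delta_{r,|A_1|}*\dots*\Delta_{r,|A_m|}\longrightarrow
S(W_r^{\oplus(d+1)}).
$$
\end{prop}

\noindent{\bf Proof:}
Index the columns of the boards by the vertices of $\sigma$, and read
a rook on $(i,v)$ as putting $v$ into the $i$-th face. A point of the
join is then a formal convex combination
$t_1x_1\oplus\dots\oplus t_rx_r$ of points from pairwise disjoint
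rainbow faces, where terms with $t_i=0$ are ignored. Send it to
$\big(t_i,\,t_i\phi(x_i)\big)_{i=1}^r\in(\R^{d+1})^r$. This map is
continuous and equivariant. A value on the diagonal would give
$t_1=\dots=t_r=1/r$ and $\phi(x_1)=\dots=\phi(x_r)$, which is
excluded. So we may project to the orthogonal complement
$W_r^{\oplus(d+1)}$ of the diagonal and normalize.
\hfill$\square$

\subsection{The earlier proofs}

The simplest earlier proof that we know is the degree proof
\cite{VZ11, BMZ-2}. In the version of \cite{VZ11} it has four steps.
First, $\Delta_{r,r-1}$ and its joins are orientable pseudomanifolds
\cite{BLVZ}. Second, the degrees of any two equivariant maps to the
sphere are congruent modulo $r$. This is shown by making an
equivariant homotopy transverse to zero, with no zeros on the singular
set, and comparing orientation characters. Third, a calculation with
signs of permutations gives $\deg\xi=\pm(r-1)!$, and degrees multiply
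under joins. Finally, a forbidden map would produce an equivariant map
of degree zero.

Matou\v{s}ek, Tancer and Wagner \cite{MTW} turned this into a
geometric argument for affine maps. Another route computes the
Fadell--Husseini index \cite{BMZ-2, BZ17}. It was shortened in
\cite{PSMM} by means of the transfer for the free action of $\Z/r$,
with the degree calculation modulo $r$ taken as an input. All these
proofs, like the original one, pass through the fundamental class of
$\Delta_{r,r-1}$. Here the only thing we need to know about the
complex is that two rook placements occupying the same rows differ by
a permutation of the columns.

\medskip
The tools we use are classical. The transfer for an orbit map is in
\cite[Chapter III]{Br}. Borsuk--Ulam theorems were derived from the
divisibility of Lefschetz numbers by Gottlieb \cite{Go} and Dold
\cite{Dold}; see also \cite[Section 6.2]{M}, and \cite{Wa} for a
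homological version of the Borsuk--Ulam theorem. The map $\xi$ is
taken from \cite{VZ11}, and the number $(r-1)!$ is decisive already in
\cite{BMZ}. What we have not found in the literature is the use of
$\xi$ as an orbit map, whose transfer lets Dold's argument run on the
orbit space.

\subsection{Examples}

The complex $\Delta_{3,2}$ is a hexagon. Exchanging the two columns
rotates it by a half-turn, and the orbit space is the boundary of a
triangle. The complex $\Delta_{4,3}$ is a torus, while
$\Delta_{4,3}/\Sym_3$ is the boundary of a tetrahedron, so here
folding removes the first homology. In general the connectivity of
$\Delta_{r,r-1}$ is $\lfloor 2r/3\rfloor-2$ \cite{BLVZ, SW}, whereas
its orbit space is $(r-3)$-connected. These examples are for
illustration only.

\section{Equivariant maps and orbit spaces}\label{sec:main}

We now state the topological results, postponing the proofs to
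Section~\ref{sec:proofs}. The first one becomes Dold's theorem when
$H$ is trivial. Note that the action of $H$ need not be free.

\begin{prop}\label{prop:fold}
Let $K$ be both a free $G$-complex and an $H$-complex, and suppose
that the two actions commute. Let $Y$ be a finite free $G$-complex
such that
$$
\rH_i(K/H)=0\quad\mbox{for } -1\leq i\leq\dim Y .
$$
If there is a $G$-equivariant map $f:K\to Y$, then $|G|$ divides
$|H|$.
\end{prop}

Taking for $H$ the group of all column permutations gives the
following.

\begin{theo}\label{thm:general}
Let $r$ be a prime, $l\geq0$, $\nu\geq-1$, and
$1\leq c_1,\dots,c_l\leq r-1$. Let $X$ be a free $\Z/r$-complex with
$\rH_i(X)=0$ for $i<\nu$; if $\nu=-1$, it may be empty. Let $Y$ be a
finite free $\Z/r$-complex with $\dim Y<c_1+\dots+c_l+\nu$. Then there
is no $\Z/r$-equivariant map
\begin{equation}\label{eqn:general}
\Delta_{r,c_1}*\dots*\Delta_{r,c_l}*X\longrightarrow Y .
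\end{equation}
\end{theo}

The main theorem of Vre\'cica and \v{Z}ivaljevi\'c is a special case.

\begin{theo}[{\cite[Theorem 4]{VZ11}}]\label{thm:VZ}
Let $r$ be a prime, $X$ a $(\nu-1)$-connected free $\Z/r$-complex, and
$V$ a real fixed-point-free representation of $\Z/r$ with
$\dim V\leq\nu$. Then for no $l\geq 0$ is there a $\Z/r$-equivariant
map
$$
(\Delta_{r,r-1})^{*l}*X\longrightarrow S(W_r^{\oplus l}\oplus V).
$$
\end{theo}

The choice $X=[r]$, $\nu=0$, $V=0$ is \cite[Proposition 3]{VZ11}. We
do not need the degree formula on which that paper is built, but it
follows from the same trace count. To state it, identify $[r]^{(r-1)}$
with $S(W_r)$ by radial projection from the barycenter. Orient the
pseudomanifold $(\Delta_{r,r-1})^{*d}$ so that $\xi^{*d}$ has positive
degree.

\begin{prop}[{\cite[Proposition 2]{VZ11}}]\label{prop:degree}
Let $r$ be a prime and $d\geq1$. Every $\Z/r$-equivariant map
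$f:(\Delta_{r,r-1})^{*d}\to S(W_r^{\oplus d})$ satisfies
$\deg f\equiv(-1)^d \pmod r$. If the sphere has positive dimension,
every integer in this residue class occurs.
\end{prop}

\section{Colored Tverberg theorems}

Throughout this section $r$ is a prime, $d\geq1$, and
$N=(r-1)(d+1)$. Thus $Y=S(W_r^{\oplus(d+1)})$ is a finite free
$\Z/r$-complex of dimension $N-1$.

\subsection{The case of small color classes}

Put $X=\emptyset$ and $\nu=-1$. Theorem~\ref{thm:general} then
excludes the map of Proposition~\ref{prop:test} as soon as
$c_1+\dots+c_l\geq N+1$. This is the optimal colored Tverberg theorem,
obtained without reducing to the class sizes $r-1,\dots,r-1,1$.

\begin{theo}[\cite{BMZ}]\label{thm:BMZ}
Let $\sigma$ be a simplex with at least $N+1$ vertices, colored so
that no color is used more than $r-1$ times. Then every continuous map
$\sigma\to\R^d$ has a rainbow Tverberg $r$-tuple.
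\end{theo}

\subsection{The case of mixed color classes}

The complex $\Delta_{r,2r-1}$ is $(r-2)$-connected \cite{ZV92, BLVZ}.
By (C), the join $X=(\Delta_{r,2r-1})^{*k}$ satisfies the hypothesis
of Theorem~\ref{thm:general} with $\nu=rk-1$. Combining this with
Proposition~\ref{prop:test} we get the next statement.

\begin{cor}\label{cor:mixed}
Let the vertices of $\sigma$ form $l$ color classes of sizes
$c_1,\dots,c_l\leq r-1$ and $k$ color classes of size $2r-1$. If
$c_1+\dots+c_l+rk\geq N+1$, then every continuous map $\sigma\to\R^d$
has a rainbow Tverberg $r$-tuple.
\end{cor}

This contains the results of mixed type in \cite[Section 4]{VZ11}. For
instance, $r=2$, $l=d$, $k=1$ gives the colored Radon theorem for
$d+3$ points proved there.

\section{Proofs}\label{sec:proofs}

\subsection{Transfer and trace}\label{sec:trace}

The two facts in this subsection are classical, and we include their
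proofs. In both of them the cell to watch is the empty one.

\begin{prop}\label{prop:transfer}
Let $K$ be both a $G$-complex and an $H$-complex, with commuting
actions. Then there is a $G$-equivariant chain map
$\tau:C(K/H)\to C(K)$ with $\tau(\emptyset)=|H|\cdot\emptyset$.
\end{prop}

\noindent{\bf Proof:}
The cells of $K/H$ are the $H$-orbits of cells of $K$, so $C(K/H)$ is
the quotient of $C(K)$ by the span of the differences $z-hz$, where
$z\in C(K)$ and $h\in H$. The chain map $z\mapsto\sum_{h\in H}hz$
kills these differences and commutes with $G$. Let $\tau$ be the map
it induces on the quotient.
\hfill$\square$

\begin{prop}\label{prop:trace}
Let $Y$ be a finite free $G$-complex and $\varphi:C(Y)\to C(Y)$ an
equivariant chain map with $\varphi(\emptyset)=m\cdot\emptyset$. Then
$\Lambda(\varphi)\equiv-m\pmod{|G|}$.
\end{prop}

\noindent{\bf Proof:}
Use the left-hand side of (B). For a cell $e$ and $g\in G$, the
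coefficient of $ge$ in $\varphi(ge)$ equals the coefficient of $e$ in
$\varphi(e)$. Hence each orbit of nonempty cells contributes a
multiple of $|G|$. The empty cell contributes $-m$.
\hfill$\square$

\subsection{Folding the chessboard}\label{sec:folding}

\begin{prop}\label{prop:orbit}
The complex $\Delta_{r,c}$ is an $\Sym_c$-complex, and the row
projection $\xi$ identifies $\Delta_{r,c}/\Sym_c$ with $[r]^{(c)}$.
\end{prop}

\noindent{\bf Proof:}
A rook placement is a set $R\subset[r]$ of rows together with an
injection $R\to[c]$. A column permutation keeps every rook in its row,
so if it preserves a placement, it fixes each of its rooks. An
injection $R\to[c]$ exists exactly when $|R|\leq c$, and any two of
them differ by a permutation of $[c]$. So the simplices over a face
$R$ of $[r]^{(c)}$ form a single orbit, and $\xi$ maps each of them
isomorphically onto $R$.
\hfill$\square$

\subsection{Proofs of the main results}\label{sec:end}

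\noindent{\bf Proof of Proposition~\ref{prop:fold}:}
We first build a $G$-equivariant chain map $\beta:C(Y)\to C(K/H)$,
starting with $\beta(\emptyset)=\emptyset$. Suppose that $\beta$ is
defined below dimension $i$, where $0\leq i\leq\dim Y$, and pick one
cell $e$ from each orbit of $i$-cells. The chain $\beta(\partial e)$
is a cycle and $\rH_{i-1}(K/H)=0$, so we can choose $\beta(e)$ with
$\partial\beta(e)=\beta(\partial e)$. Since $Y$ is free, we can then
put $\beta(ge)=g\beta(e)$ for $g\in G$.

By (A) we may assume that $f$ is cellular. Let $\varphi$ be the
composition
$$
C(Y)\xrightarrow{\ \beta\ }C(K/H)\xrightarrow{\ \tau\ }C(K)
\xrightarrow{\ f_\#\ }C(Y).
$$
It is equivariant and multiplies $\emptyset$ by $|H|$. In homology it
factors through the groups $\rH_i(K/H)$, which vanish for
$i\leq\dim Y$. Hence $\Lambda(\varphi)=0$, and
Proposition~\ref{prop:trace} shows that $|G|$ divides $|H|$.
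\hfill$\square$

\bigskip\noindent{\bf Proof of Theorem~\ref{thm:general}:}
Let $K$ be the domain of (\ref{eqn:general}), a free $\Z/r$-complex.
Let $H=\Sym_{c_1}\times\dots\times\Sym_{c_l}$ permute the columns of
the respective boards and act trivially on $X$. This action commutes
with that of $\Z/r$. By Proposition~\ref{prop:orbit}, $K$ is an
$H$-complex and
$$
K/H=[r]^{(c_1)}*\dots*[r]^{(c_l)}*X .
$$
By (\ref{eqn:skeleton}) and (C), we have $\rH_i(K/H)=0$ for
$i<c_1+\dots+c_l+\nu$, and in particular for $i\leq\dim Y$. If the map
(\ref{eqn:general}) existed, then by Proposition~\ref{prop:fold} the
prime $r$ would divide $|H|=c_1!\cdots c_l!$. This is impossible,
since every $c_j$ is less than $r$.
\hfill$\square$

\bigskip\noindent{\bf Proof of Theorem~\ref{thm:VZ}:}
A $(\nu-1)$-connected complex has no reduced homology below dimension
$\nu$. The sphere $Y=S(W_r^{\oplus l}\oplus V)$ is a finite free
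$\Z/r$-complex of dimension at most $l(r-1)+\nu-1$. Apply
Theorem~\ref{thm:general} with $c_1=\dots=c_l=r-1$.
\hfill$\square$

\subsection{The degree as a by-product}

\noindent{\bf Proof of Proposition~\ref{prop:degree}:}
Let $M=(\Delta_{r,r-1})^{*d}$ and $H=(\Sym_{r-1})^d$. Then
$Y=M/H=([r]^{(r-1)})^{*d}$ is the target sphere, of dimension
$q=(r-1)d-1$. It is a free $\Z/r$-complex because $r$ is a prime. A
facet of $M$ uses all the columns, so $H$ permutes the facets freely.
Hence, if $[Y]$ is a fundamental cycle of $Y$, the cycle
$[M]:=\tau[Y]$ contains every facet of $M$ with coefficient $\pm1$. It
is therefore a fundamental cycle, and for this orientation $\xi^{*d}$
has degree $|H|>0$.

We may assume that $f$ is cellular. Then $f_\#\tau$ multiplies $[Y]$
by $\deg f$, and Proposition~\ref{prop:trace} gives
$(-1)^q\deg f\equiv-|H|\pmod r$. By Wilson's theorem,
$$
\deg f\equiv(-1)^{(r-1)d}\,\big((r-1)!\big)^d\equiv(-1)^d\pmod r .
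$$

Now let $q\geq1$ and $j\in\Z$. Equivariantly pinch off a $q$-sphere
from each facet in one $\Z/r$-orbit of facets. Map $M$ by $\xi^{*d}$,
one of the new spheres by a based map of degree $j$, and the other
spheres by equivariance. Since $\tau$ is equivariant, each element of
$\Z/r$ multiplies $[M]$ and $[Y]$ by the same sign. So each of the $r$
spheres contributes $j$, and the resulting map has degree $|H|+rj$.
\hfill$\square$

\section{The limits of folding}

The proof shows where the bound $r-1$ on the size of a color class
comes from. For a square board the orbit space $\Delta_{r,r}/\Sym_r$
is a full simplex, but $r$ divides $r!$ and
Proposition~\ref{prop:fold} gives no information. In fact an
equivariant map $(\Delta_{r,r})^{*(d+1)}\to S(W_r^{\oplus(d+1)})$ does
exist \cite[Proposition 4.1]{BMZ}. Nevertheless, Sober\'on \cite{So}
has recently deduced from Theorem~\ref{thm:BMZ} that $d+1$ color
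classes of size $r$ force a rainbow Tverberg $r$-tuple when $r$ is a
prime. So this case of the B\'ar\'any--Larman conjecture can also be
based on the argument above.

\medskip
The primality of $r$ was used twice: it makes the action on the sphere
free, and it keeps $r$ from dividing $c_1!\cdots c_l!$. It cannot be
weakened to the assumption that $r$ is a prime power. By a
computer-verified example in \cite{So}, Theorem~\ref{thm:BMZ} fails
for $r=4$ and $d\geq3$, even for affine maps.

\begin{thebibliography}{BMZ-2}

\bibitem[BL]{BL} I.~B\'ar\'any, D.G.~Larman. A colored version of
Tverberg's theorem. \textit{J.\ London Math.\ Soc.\ (2)} 45 (1992),
314--320.

\bibitem[BLVZ]{BLVZ} A.~Bj\"orner, L.~Lov\'asz, S.T.~Vre\'cica,
R.T.~\v{Z}ivaljevi\'c. Chessboard complexes and matching complexes.
\textit{J.\ London Math.\ Soc.\ (2)} 49 (1994), 25--39.

\bibitem[BMZ]{BMZ} P.V.M.~Blagojevi\'c, B.~Matschke, G.M.~Ziegler.
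Optimal bounds for the colored Tverberg problem. \textit{J.\ Eur.\
Math.\ Soc.} 17 (2015), 739--754. arXiv:0910.4987.

\bibitem[BMZ-2]{BMZ-2} P.V.M.~Blagojevi\'c, B.~Matschke, G.M.~Ziegler.
Optimal bounds for a colorful Tverberg--Vre\'cica type problem.
\textit{Adv.\ Math.} 226 (2011), 5198--5215.

\bibitem[B-Z]{BZ17} P.V.M.~Blagojevi\'c, G.M.~Ziegler. Beyond the
Borsuk--Ulam theorem: the topological Tverberg story. In \textit{A
Journey Through Discrete Mathematics}, Springer, 2017, 273--341.

\bibitem[Br]{Br} G.E.~Bredon. \textit{Introduction to Compact
Transformation Groups}. Academic Press, 1972.

\bibitem[tD]{tD} T.~tom Dieck. \textit{Transformation Groups}.
de Gruyter, 1987.

\bibitem[D]{Dold} A.~Dold. Simple proofs of some Borsuk--Ulam results.
\textit{Contemp.\ Math.} 19 (1983), 65--69.

\bibitem[G]{Go} D.H.~Gottlieb. The Lefschetz number and Borsuk--Ulam
theorems. \textit{Pacific J.\ Math.} 103 (1982), 29--37.

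\bibitem[H]{Ha} A.~Hatcher. \textit{Algebraic Topology}. Cambridge
University Press, 2002.

\bibitem[M]{M} J.~Matou\v{s}ek. \textit{Using the Borsuk--Ulam
Theorem}. Springer, 2003.

\bibitem[MTW]{MTW} J.~Matou\v{s}ek, M.~Tancer, U.~Wagner. A geometric
proof of the colored Tverberg theorem. \textit{Discrete Comput.\
Geom.} 47 (2012), 245--265.

\bibitem[PSMM]{PSMM} C.H.F.~Poncio, E.L.~dos Santos, L.V.~Mauri,
D.~de Mattos. Some results about colored Tverberg theorem.
arXiv:2210.09101.

\bibitem[S-W]{SW} J.~Shareshian, M.L.~Wachs. Torsion in the matching
complex and chessboard complex. \textit{Adv.\ Math.} 212 (2007),
525--570.

\bibitem[S]{So} P.~Sober\'on. The topological B\'ar\'any--Larman
conjecture for prime numbers. arXiv:2609.37876.

\bibitem[V\v{Z}94]{VZ94} S.T.~Vre\'cica, R.T.~\v{Z}ivaljevi\'c. New
cases of the colored Tverberg theorem. In \textit{Jerusalem
Combinatorics '93}, Contemp.\ Math.\ 178 (1994), 325--334.

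\bibitem[V\v{Z}11]{VZ11} S.T.~Vre\'cica, R.T.~\v{Z}ivaljevi\'c.
Chessboard complexes indomitable. \textit{J.\ Combin.\ Theory Ser.\ A}
118 (2011), 2157--2166. arXiv:0911.3512. Statement numbers refer to
the version dated April 10, 2011.

\bibitem[W]{Wa} J.W.~Walker. A homology version of the Borsuk--Ulam
theorem. \textit{Amer.\ Math.\ Monthly} 90 (1983), 466--468.

\bibitem[\v{Z}V92]{ZV92} R.T.~\v{Z}ivaljevi\'c, S.T.~Vre\'cica. The
colored Tverberg's problem and complexes of injective functions.
\textit{J.\ Combin.\ Theory Ser.\ A} 61 (1992), 309--318.

\end{thebibliography}
\end{document}
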